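\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A Fredholm Criterion for Band-Dominated Operators\\ over Non-Amenable Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A measure preserving group action gives rise to band-dominated operators on $L^2$,
the norm limits of finite sums of weighted shifts. For amenable groups their Fredholm
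property is decided by their limit operators, which live on the orbits. We show that,
for free groups, an entropy bound can take the place of amenability. Under this bound
the criterion holds modulo operators that are compact on bounded functions, and it holds
in the classical sense if and only if small sets span few edges. In particular, we
determine the essential spectrum of every band-dominated operator over every free ergodic
factor of a finite tree-indexed Markov chain.
\end{abstract}

\section{Introduction}

The limit operator method reduces the Fredholm property of an operator to the
invertibility of simpler ones. For band-dominated operators on $l^p(\Zb^N)$ it reached its
final form when Lindner and Seidel \cite{LS} removed the uniform bound on the inverses
from the criterion in \cite{RRS}. There are versions for exact groups \cite{Roe}, for spaces
with property A \cite{SW} and for amenable groupoids \cite{Exel}. All of them rest on a
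form of amenability, which allows one to cut an approximate solution into pieces of bounded
diameter, as in \cite[Proposition 6]{LS}.

The same holds for operators with shifts. Let a countable group $\Gamma$ act freely and
ergodically on a probability space $(X,\mu)$, preserving the measure, and consider finite sums
\begin{equation}\label{eq:band}
(Au)(x)=\sum_g a_g(x)\,u(gx),\qquad a_g\in L^\infty(X),
\end{equation}
on $L^2(X)$, and their norm limits. Restricting $A$ to the orbit of $x$ gives a
band-dominated operator $A_x$ on $l^2(\Gamma)$. These \emph{orbit operators} are limit
operators of one another, and the basic fact about them is the following, see \cite{AL}.

\begin{thm}\label{TAmen}
If $\Gamma$ is amenable, then $A$ is Fredholm if and only if it is invertible, and this
holds if and only if almost every $A_x$ is invertible.
\end{thm}

For a non-abelian free group this is always false. The graph Laplacian annihilates the
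constants, while its orbit operators are invertible. But one eigenvector is no obstacle to
being Fredholm, so one is led to ask:

\begin{center}
\emph{Can the orbit operators decide the Fredholm property when there is no amenability?}
\end{center}

We show that they can, for a large class of actions. The following is a special case.

\begin{thm}\label{TIntro}
Let a non-abelian free group of finite rank act freely and ergodically on $(X,\mu)$. Suppose
that the action is a factor of, or only weakly contained in, a finite-state Markov chain
on the Cayley tree. Then a band-dominated operator $A$ on $L^2(X)$ is Fredholm if and only if
almost every $A_x$ is invertible. In that case its index is zero.
\end{thm}

This includes the free Ising model at every positive temperature, and all free ergodic
weak limits of factors of i.i.d.\ processes. The general results are Theorems \ref{TMain} and
\ref{TFred}. They assume only that a number $\Delta$, the entropy defect of the action, is
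finite. This is so whenever Bowen's $f$-invariant is finite. Note the scope: we treat free
groups and $p=2$ only, and $\Delta<\infty$ is shown to be sufficient, not to be necessary.

For Bernoulli shifts, estimates of this kind underlie the work of Ozawa \cite{Ozawa} and
of Chifan and Ioana \cite{CI}, where they come from the independence of the coordinates.
Seward \cite{Sew1} derived strong ergodic properties from a finite $f$-invariant. Hayes
\cite{Hayes} and Seward \cite{Sew2} showed that positive entropy produces copies of the
regular representation in $L^2(X)$. Those theorems do not control operators with variable
coefficients. Closest in method are Backhausz and Szegedy \cite{BS}, who apply entropy
inequalities to eigenvectors of random regular graphs with Gaussian noise added, and Austin
\cite{Austin}, who relates temperedness of representations to an analogue of the
$f$-invariant. We also borrow Bowen's splitting argument \cite{Bow1}, Pisier's linearization
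\cite{Pisier}, and the Bethe formula for Gaussian fields on a tree, which is related to
Lehner's norm formula \cite{Lehner}.

Section 2 collects the definitions. Section 3 contains the proofs. The idea is to transmit
an approximate solution through Gaussian noise whose covariance is the inverse of the orbit
operator. If the orbit operators fail to see that solution, then the vertices of the tree
receive too much information compared with the edges. Section 4 shows what happens when the
hypotheses are dropped.

\section{\texorpdfstring{$\mu$}{mu}-Fredholmness, orbit operators and entropy}

From now on $\Gamma$ is free on $s_1,\dots,s_r$, where $r\ge2$, and
$S=\{s_1^{\pm1},\dots,s_r^{\pm1}\}$. The Cayley tree has the edges $\{h,sh\}$, $s\in S$.
All actions are measure preserving actions on standard probability spaces. Whenever
operators are considered, the action on $(X,\mu)$ is free and ergodic.

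\subparagraph{Band-dominated operators}
Put $U_gu=u\circ g$. An operator $A=\sum a_gU_g$ as in \eqref{eq:band} is a \emph{band
operator}. The closure $\Ac$ of the band operators is the $C^*$-algebra of
\emph{band-dominated} operators. We call $K\in\Ac$ \emph{$\mu$-compact} if it maps bounded
subsets of $L^\infty$ to relatively compact subsets of $L^2$. These operators form a closed
ideal $\Kc_\mu$, as we see next. We call $A\in\Ac$ \emph{$\mu$-Fredholm} if it is invertible
modulo $\Kc_\mu$.

Fix a free ultrafilter. The weakly null sequences in $L^2$, with the inner product
$\lim\langle v_n,w_n\rangle$ along the ultrafilter, give a Hilbert space. On it $\Ac$ acts by
Calkin's representation $\pi$, so that $\|\pi(A)\|$ is the essential norm of $A$.
A \emph{test sequence} is a weakly null sequence that is bounded in $L^\infty$. Band operators
preserve test sequences, so these span a subrepresentation $\pi_\mu$ of $\pi$.

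The kernel of $\pi_\mu$ is $\Kc_\mu$. Indeed, a $\mu$-compact operator sends test sequences
to null sequences. If $K$ is not $\mu$-compact, take $u_n$ bounded in $L^\infty$ with
$(Ku_n)$ separated. A subsequence has a weak limit $u$, and $(u_n-u)$ is a test sequence
that $\pi_\mu(K)$ does not annihilate.

\subparagraph{Orbit operators}
For a band operator $A$ and $x\in X$ define $A_x$ on $l^2(\Gamma)$ by
\[(A_x\xi)(h)=\sum_g a_g(hx)\,\xi(gh).\]
The matrix entries satisfy $A_{gx}(h,k)=A_x(hg,kg)$, so $A_{gx}$ is a shifted copy of $A_x$.
By ergodicity, the norm of $A_x$ and the lower norms of $A_x-\lambda I$ and of its adjoint are
almost everywhere constant. We write $\|A\|_{\rm orb}$ for the constant value of $\|A_x\|$.
In particular, a uniform bound on the inverses is automatic here.

\begin{lem}\label{LEasy}
$\|A\|_{\rm orb}\le\|\pi_\mu(A)\|$ for every band operator $A$.
\end{lem}
\begin{proof}
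Let $0<c<\|A\|_{\rm orb}$. There are a finitely supported unit vector $\xi$ and a set $B$ of
positive measure with $\|A_x\xi\|>c$ for $x\in B$. Let $L\subset\Gamma$ be a large ball. By
freeness we can shrink $B$ so that the sets $hB$, $h\in L$, are disjoint. Take orthogonal
functions $\varepsilon_n:B\to\{\pm1\}$. Put $v_n(hx)=\xi(h)\varepsilon_n(x)$ for $x\in B$,
$h\in L$, and $v_n=0$ elsewhere. This is a test sequence with $\|Av_n\|\ge c\|v_n\|$ and
$\|v_n\|^2=\mu(B)$.
\end{proof}

Hence $A\mapsto(A_x)$ extends to a $*$-homomorphism on $\Ac$, and the lemma holds for all
$A\in\Ac$. The image $\Ac_r$ is the reduced crossed product of $L^\infty(X)$ by $\Gamma$.

\subparagraph{Entropy}
A \emph{partition} is a measurable map $\beta$ from $X$ to a countable set with finite Shannon
entropy $H(\beta)$. We write $\beta g$ for $\beta\circ g$, put $\beta^j=(\beta g)_{|g|\le j}$, and set
\[F(\beta)=\sum_{i=1}^rH(\beta,\beta s_i)-(2r-1)H(\beta).\]
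If $\alpha$ is a generating partition, then $F(\alpha^j)$ decreases to a limit
$f\in[-\infty,\infty)$. This is the \emph{$f$-invariant} of the action \cite{Bow1}.

A \emph{Markov chain} is an invariant measure on $K^\Gamma$, with $K$ countable and
$(gx)_h=x_{hg}$, under which the $2r$ branches of the tree at $e$ are conditionally
independent given $\alpha(x):=x_e$. If $H(\alpha)<\infty$, then $f=F(\alpha)$ \cite{Bow2}.

\begin{defn}
A \emph{channel} consists of a finite partition $\gamma:X\to K$, of probability measures $P_a$,
$a\in K$, on a standard Borel space, and of couplings $P^i_{ab}$ of $P_a$ and $P_b$ for all
$a,b\in K$ and $1\le i\le r$. Let $x$ have the law $\mu$. Given $x$, let $Y$ have the law
$P_{\gamma(x)}$ and let $Y_i=(Y_i',Y_i'')$ have the law $P^i_{\gamma(x)\gamma(s_ix)}$. With $I$
denoting mutual information, put
\[\delta(Y)=(2r-1)\,I(x;Y)-\sum_{i=1}^rI(x;Y_i).\]
The \emph{entropy defect} $\Delta\in[0,\infty]$ of the action is the supremum of $\delta(Y)$
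over all channels.
\end{defn}

Note that $(x,Y_i')$ and $(s_ix,Y_i'')$ both have the law of $(x,Y)$. For the noiseless channel
$Y=\gamma$ one gets $\delta(Y)=-F(\gamma)$.

\begin{defn}
For $E\subset X$ let $e(E)=\sum_i\mu(E\cap s_iE)$ be the measure of the edges spanned by $E$.
We say that \emph{small sets are sparse} if for every $\epsilon>0$ one has
$e(E)\le(1+\epsilon)\mu(E)$ whenever $\mu(E)$ is small enough.
\end{defn}

An action is \emph{weakly contained} in another one if the joint law of finitely many
translates of any finite partition of the first can be approximated by those of partitions of
the second \cite{Kechris}. Factors are weakly contained. Now $\delta(Y)$ depends continuously on
the laws of the pairs $(\gamma,\gamma s_i)$. So $\Delta$ does not increase on passing to a weakly
contained action. Likewise, a bound for $e(E)$ by a continuous function of $\mu(E)$ is inherited.

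\section{The main results}

We start with the actions to which the results will apply.

\begin{prop}\label{PDefect}
If an action has a generating partition $\alpha$ and $f>-\infty$, then $\Delta\le H(\alpha)-f$.
If it is a finite-state Markov chain, then there is a constant $c$ such that
\begin{equation}\label{eq:sparse}
e(E)\le p+\frac{c\,p}{\log(1/p)}\qquad\text{whenever}\quad 0<p=\mu(E)<\tfrac14 .
\end{equation}
\end{prop}
\begin{proof}
Fix a channel and put
\[F_Y(\beta)=\sum_iH(\beta,\beta s_i\mid Y_i)-(2r-1)H(\beta\mid Y).\]
Let $\beta'=(\beta,\eta s)$, where $\eta$ is a function of $\beta$ and $s\in S$. We claim that
$F_Y(\beta')\le F_Y(\beta)$. On passing from $\beta$ to $\beta'$, the entropy $H(\beta\mid Y)$ grows by
$h:=H(\eta s\mid\beta,Y)$. The $i$-th summand grows by
\[H(\eta s,\eta ss_i\mid\beta,\beta s_i,Y_i)\le H(\eta s\mid\beta,Y_i')+H(\eta ss_i\mid\beta s_i,Y_i'')=2h.\]
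If $s=s_i$, then $\eta s$ is a function of $\beta s_i$. If $s=s_i^{-1}$, then $\eta ss_i$ is a
function of $\beta$. So one summand grows by at most $h$, and the claim follows.

Finitely many such steps lead from $\alpha$ to $\alpha^j$. Therefore
\[F_Y(\alpha)\ge F_Y(\alpha^j)=F(\alpha^j)+(2r-1)I(\alpha^j;Y)-\sum_iI(\alpha^j,\alpha^js_i;Y_i).\]
Since $H(\gamma\mid\alpha^j)\to0$, the informations tend to $I(x;Y)$ and $I(x;Y_i)$. Thus
\begin{equation}\label{eq:split}
f+\delta(Y)\le F_Y(\alpha).
\end{equation}
Finally $H(\alpha,\alpha s_i\mid Y_i)\le2H(\alpha\mid Y)$, so $F_Y(\alpha)\le H(\alpha)$. This proves the first
assertion.

For a Markov chain apply \eqref{eq:split} to the noiseless channel $\gamma=\chi_E$. As
$f=F(\alpha)$, it says that $F(\alpha,\gamma)\ge F(\alpha)$, and hence
\[(2r-1)H(\gamma\mid\alpha)\le\sum_iH(\gamma,\gamma s_i).\]
Put $\ell=\log(1/p)$ and let $m_0>0$ be the least positive measure of an atom of $\alpha$. Then
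$I(\gamma;\alpha)\le p\log(1/m_0)-\log(1-p)$, so $H(\gamma\mid\alpha)\ge p\ell-O(p)$. For $0\le a\le p$ we
have $a\log(1/a)\le a\ell+p$. This gives $H(\gamma,\gamma s_i)\le(2p-\mu(E\cap s_iE))\ell+5p$.
Altogether $(2r-1)p\ell\le(2rp-e(E))\ell+O(p)$, which is \eqref{eq:sparse}.
\end{proof}

The task is to reverse the inequality in Lemma \ref{LEasy}. Approximate solutions cannot be
localized, since every finite subset of the tree has a large boundary. Instead we will
\begin{itemize}
\item reduce the norm inequality to a positivity statement for nearest neighbour operators,
\item write their quadratic form as a difference of edge terms and vertex terms, and
\item recognize these terms as the informations carried by a Gaussian channel.
\end{itemize}

Let us call an operator on $L^2(X,\Cb^m)$ \emph{elementary} if it has the form
\[A=b+\sum_i\big(c_iU_{s_i}+(c_iU_{s_i})^*\big)\]
with bounded $m\times m$ matrix functions $b=b^*$ and $c_i$, and if $A_x\ge\epsilon I$ almost everywhere
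for some $\epsilon>0$. Representations of $\Ac$ are applied to such operators entrywise.

\begin{lem}\label{LLin}
Let $\rho$ be a unital $*$-representation of $\Ac$ such that $\rho(A)\ge0$ for all elementary $A$
and all $m$. Then $\|\rho(A)\|\le\|A\|_{\rm orb}$ for all $A\in\Ac$.
\end{lem}
\begin{proof}
Consider the operator system in $\Ac_r$ spanned by $L^\infty(X)$ and the $U_s$, $s\in S$. On it the map
$(A_x)\mapsto\rho(A)$ is well defined and unital. It is completely positive, because a positive
matrix over this system becomes elementary after adding $\epsilon I$. By Arveson's theorem it
extends to a completely positive map on $\Ac_r$. The extension sends the $U_s$ and the unimodular
functions to unitaries, so these lie in its multiplicative domain. They generate $\Ac_r$. Hence the
extension is a $*$-homomorphism through which $\rho$ factors.
\end{proof}

For elementary $A$, let $C(x)$ and $C_i(x)$ be the compressions of $A_x^{-1}$ to $\{e\}$ and to
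$\{e,s_i\}$. These matrices are positive, and they and their inverses are bounded uniformly in
$x$. The diagonal blocks of $C_i(x)$ are $C(x)$ and $C(s_ix)$. For $u\in L^2(X,\Cb^m)$ write
$u^{(i)}=(u,u\circ s_i)$ and
\[q(u)=\int\langle C^{-1}u,u\rangle\,d\mu,\qquad q_i(u)=\int\langle C_i^{-1}u^{(i)},u^{(i)}\rangle\,d\mu .\]

\begin{lem}\label{LBethe}
$\langle Au,u\rangle=\sum_iq_i(u)-(2r-1)\,q(u)$.
\end{lem}
\begin{proof}
Deleting $e$ splits the tree into branches $T_s\ni s$, $s\in S$, which $A_x$ does not couple. Let
$G_s(x)$ be the $(s,s)$ entry of the inverse of the compression of $A_x$ to $T_s$, and put
$\Sigma_s(x)=A_x(e,s)G_s(x)A_x(s,e)$. Schur's complement formula gives
\[C^{-1}=b-\sum_{s\in S}\Sigma_s,\qquad
C_i^{-1}=\begin{pmatrix}b-\sum_{s\ne s_i}\Sigma_s&c_i\\ c_i^*&\big(b-\sum_{s\ne s_i^{-1}}\Sigma_s\big)\circ s_i\end{pmatrix}.\]
Since $\mu$ is invariant, the diagonal blocks contribute to $\sum_iq_i$ the form of the multiplier
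$2rb-(2r-1)\sum_s\Sigma_s=b+(2r-1)C^{-1}$. The other blocks contribute the form of $A-b$.
\end{proof}

The next result is the heart of the paper.

\begin{prop}\label{PKey}
Let $\Delta<\infty$ and let $A$ be elementary. Then $\liminf\langle Av_n,v_n\rangle\ge0$ for every
$\Cb^m$-valued test sequence $(v_n)$.
\end{prop}
\begin{proof}
Suppose not. After passing to a subsequence and approximating uniformly, we may assume that each $v_n$
takes finitely many values and that $\langle Av_n,v_n\rangle\le-2c<0$.

Approximate $C$ and the off-diagonal blocks of the $C_i$ uniformly by matrix functions with finitely
many values, keeping the matrices Hermitian. Use the new $C$ and $C\circ s_i$ as the diagonal blocks of the new $C_i$. For a close enough
approximation the new matrices are still positive and boundedly invertible, and by Lemma
\ref{LBethe} the new forms satisfy
\begin{equation}\label{eq:gap}
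(2r-1)\,q(v_n)-\sum_iq_i(v_n)\ge c\qquad\text{for all }n.
\end{equation}
We keep the old names. Fix a finite partition $\beta$ that determines $C$ and all $C_i$.

The functions $w_n=C^{-1/2}v_n$ form a test sequence, say $|w_n|\le M$. Fix $t>0$ with
\[2t^2M^2\le1\qquad\text{and}\qquad 5(2r-1)t^2M^4\le c/2 .\]
Since $e^a\le1+a+a^2$ for $|a|\le1$, we have
\[\exp\big(2t^2\re\langle w_n(x),w_n(y)\rangle\big)\le\psi_n(x,y):=1+2t^2\re\langle w_n(x),w_n(y)\rangle+4t^4M^4 .\]
Testing against product functions shows that $\psi_n\to1+4t^4M^4$ weakly in $L^2(\mu\times\mu)$. So we
can pass to a subsequence, chosen term by term, such that
\begin{equation}\label{eq:psi}
\iint\psi_1\cdots\psi_k\,d\mu\,d\mu\le(1+5t^4M^4)^k\qquad\text{for all }k.
\end{equation}

Now fix $k$ and let $\gamma=(\beta,v_1,\dots,v_k)$. Write $N(a,C)$ for the complex Gaussian law with density
proportional to $\exp(-\langle C^{-1}(z-a),z-a\rangle)$. Its relative entropy with respect to $N(0,C)$ is
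$\langle C^{-1}a,a\rangle$. Given $x$, let $Y$ and $Y_i$ have the laws
\[\bigotimes_{n=1}^kN\big(tv_n(x),C(x)\big)\qquad\text{and}\qquad\bigotimes_{n=1}^kN\big(tv_n^{(i)}(x),C_i(x)\big).\]
Because of the diagonal blocks of $C_i$, this is a channel. (For pairs of values of $\gamma$ that do not
occur, use any coupling.)

\emph{The edges.} Mutual information is at most the mean relative entropy with respect to any fixed law.
On each atom of $\beta$ we compare with $N(0,C_i)^{\otimes k}$ and obtain
\begin{equation}\label{eq:edge}
I(x;Y_i)\le H(\beta)+I(x;Y_i\mid\beta)\le H(\beta)+t^2\sum_{n=1}^kq_i(v_n).
\end{equation}

\emph{The vertex.} Let $W$ arise from $Y$ by applying $C(x)^{-1/2}$ to each of its $k$ components. Given
$\beta$, each of $W$ and $Y$ determines the other, so
\[I(x;Y)\ge I(x;Y\mid\beta)=I(x;W\mid\beta)\ge I(x;W)-H(\beta).\]
Given $x$, the law of $W$ is $\bigotimes_nN(tw_n(x),I)$. Let $Q$ be the law of $W$, let
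$Q_0=N(0,I)^{\otimes k}$, and let $D$ denote relative entropy. Then
$I(x;W)=t^2\sum_nq(v_n)-D(Q\|Q_0)$. Jensen's inequality, a Gaussian integration and \eqref{eq:psi} give
\[D(Q\|Q_0)\le\log\int\Big(\frac{dQ}{dQ_0}\Big)^2dQ_0
=\log\iint\prod_{n=1}^ke^{2t^2\re\langle w_n(x),w_n(y)\rangle}\,d\mu(x)\,d\mu(y)\le5kt^4M^4 .\]
Hence
\begin{equation}\label{eq:vertex}
I(x;Y)\ge t^2\sum_{n=1}^kq(v_n)-5kt^4M^4-H(\beta).
\end{equation}

Combining \eqref{eq:gap}, \eqref{eq:edge} and \eqref{eq:vertex} yields
\[\Delta\ge\delta(Y)\ge\tfrac12\,kct^2-(3r-1)H(\beta).\]
None of $c$, $t$, $\beta$ depends on $k$. Letting $k\to\infty$ contradicts $\Delta<\infty$.
\end{proof}

\begin{thm}\label{TMain}
Let the action be free and ergodic with $\Delta<\infty$, and let $A\in\Ac$. Then
$\|A+\Kc_\mu\|=\|A\|_{\rm orb}$, and $A$ is $\mu$-Fredholm if and only if almost every $A_x$ is invertible.
\end{thm}
\begin{proof}
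By Proposition \ref{PKey}, Lemma \ref{LLin} applies to $\pi_\mu$. Together with Lemma \ref{LEasy} it gives
$\|\pi_\mu(A)\|=\|A\|_{\rm orb}$. Thus $\Ac/\Kc_\mu\cong\Ac_r$. An element of the $C^*$-algebra $\Ac_r$ is
invertible if and only if almost every $A_x$ is invertible with essentially bounded inverses. The bound is
automatic by ergodicity.
\end{proof}

It remains to deal with sequences that concentrate on small sets. Here the answer is complete.

\begin{thm}\label{TFred}
Let the action be free and ergodic with $\Delta<\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] Small sets are sparse.
\item[(b)] Every $\mu$-compact operator in $\Ac$ is compact.
\item[(c)] An operator $A\in\Ac$ is Fredholm if and only if almost every $A_x$ is invertible.
\end{itemize}
\end{thm}
\begin{proof}
(a)$\Rightarrow$(b). By Lemmas \ref{LEasy} and \ref{LLin} it suffices to show that $\pi(A)\ge0$ for
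elementary $A$. Let $u\in L^2(X,\Cb^m)$, put $\varphi=\langle C^{-1}u,u\rangle$ and $E_\tau=\{\varphi>\tau\}$.
The diagonal blocks of $C_i$ are $C$ and $C\circ s_i$, so Schur's formula gives
$\langle C_i^{-1}u^{(i)},u^{(i)}\rangle\ge\max(\varphi,\varphi\circ s_i)$ pointwise. By Lemma \ref{LBethe},
\begin{equation}\label{eq:layer}
\langle Au,u\rangle\ge\int\varphi\,d\mu-\sum_i\int\min(\varphi,\varphi\circ s_i)\,d\mu
=\int_0^\infty\big(\mu(E_\tau)-e(E_\tau)\big)\,d\tau .
\end{equation}
By (a), the right-hand side is at least $-\epsilon\,q(u)$ if the support of $u$ has small enough measure.

Suppose that $v_n\to0$ weakly and $\langle Av_n,v_n\rangle\to-c<0$. By the Kadec--Pe\l czy\'nski splitting lemma
we may assume that $v_n=v_n'+v_n''$, where the $|v_n'|^2$ are uniformly integrable and the supports of the $v_n''$
have measures tending to zero. Both parts are weakly null. The $|Av_n'|^2$ are uniformly integrable too, so
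$\langle Av_n',v_n''\rangle\to0$. By \eqref{eq:layer}, $\liminf\langle Av_n'',v_n''\rangle\ge0$. Hence
$\limsup\langle Av_n',v_n'\rangle\le-c$.

Truncate $v_n'$ at a large fixed height, pass to a weakly convergent subsequence, and subtract its limit. The result
is a test sequence that is uniformly as close to $(v_n')$ in $L^2$ as we wish. This contradicts Proposition \ref{PKey}.

(b)$\Rightarrow$(c). By (b) and Theorem \ref{TMain}, the image of $\Ac$ in the Calkin algebra is $\Ac_r$. Now use that
$C^*$-subalgebras are inverse closed.

(c)$\Rightarrow$(a). Suppose that $\mu(E_n)\to0$ and $J(E_n)>0$, where $J(E)=e(E)-(1+2\epsilon)\mu(E)$ and $\epsilon>0$.
The functional $J$ is bounded and continuous on the complete metric space of measurable subsets of $E_n$. Ekeland's
principle provides $D_n\subset E_n$ with $J(D_n)>0$ and $J(D_n\setminus K)\le J(D_n)+\epsilon\mu(K)$ for all
$K\subset D_n$. In other words,
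\begin{equation}\label{eq:ekeland}
e(D_n)-e(D_n\setminus K)\ge(1+\epsilon)\mu(K).
\end{equation}

Let $T_x$ be the subforest of the Cayley tree spanned by $\{h:hx\in D_n\}$. For almost every $x$, each finite set $L$ of
vertices of $T_x$ meets at least $(1+\epsilon)|L|$ of its edges. Otherwise one fixed $L$ fails for all $x$ in a set $B$ of
positive measure. After shrinking $B$ so that the sets $hB$, $h\in L$, are disjoint, $K=LB$ violates \eqref{eq:ekeland}.
A forest has at most $|L|$ edges inside $L$, so at least $\epsilon|L|$ edges leave $L$. By Cheeger's inequality
\cite{Dodziuk}, the Laplacian of $T_x$ is bounded below by a constant $c_0\in(0,1]$ that depends only on $\epsilon$ and $r$.

These Laplacians are the orbit operators of the band operator $\Lambda_n$ on $L^2(D_n)$ given by
\[\langle\Lambda_nu,u\rangle=\sum_i\int_{D_n\cap s_i^{-1}D_n}|u-u\circ s_i|^2\,d\mu .\]
Pass to a subsequence with $\sum_{k>n}\mu(D_k)=o(\mu(D_n))$. The sets $Z_n=D_n\setminus\bigcup_{k>n}D_k$ are disjoint. Let
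$Z$ be their union and put
\[A=\chi_{X\setminus Z}I+\sum_n\chi_{Z_n}\Lambda_n\chi_{Z_n}.\]
This is a band operator with $A_x\ge c_0I$. But $\Lambda_n\chi_{D_n}=0$, so
$\|A\chi_{Z_n}\|\le4r\,\mu(D_n\setminus Z_n)^{1/2}=o(\|\chi_{Z_n}\|)$. Thus $A$ is not Fredholm.
\end{proof}

\begin{cor}\label{CSpec}
Let the action be free and ergodic with $\Delta<\infty$, and let small sets be sparse. Then every $A\in\Ac$ has
essential norm $\|A\|_{\rm orb}$, and
\[\spc_{\rm ess}(A)=\spc(A_x)\qquad\text{for almost every }x.\]
Every Fredholm operator in $\Ac$ has index zero.
\end{cor}
\begin{proof}
The lower norms of $A_x-\lambda I$ and of its adjoint are Lipschitz in $\lambda$ and almost everywhere constant in $x$. So
$\spc(A_x)$ is almost everywhere constant, and the first two claims follow from Theorems \ref{TMain} and \ref{TFred}.

Let $A$ be Fredholm. Choose a separable invariant unital $C^*$-subalgebra $\Cc\subset L^\infty(X)$ that contains the
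coefficients of a sequence of band operators tending to $A$. The reduced crossed product $\Cc\rtimes_r\Gamma$ embeds
in the Calkin algebra and contains the coset of $A$. So the index defines a homomorphism on $K_1(\Cc\rtimes_r\Gamma)$. Free groups are $K$-amenable, which
implies that every class in this group comes from the full crossed product \cite{Cuntz}. The full crossed product acts
on $L^2(X)$, where its invertible matrices have index zero.
\end{proof}

Theorem \ref{TIntro} now follows from Proposition \ref{PDefect}, the remark at the end of Section 2, and Corollary
\ref{CSpec}. As a by-product, the alternative that Chifan and Ioana \cite{CI} proved for Bernoulli shifts holds
under our entropy bound.

\begin{cor}\label{CSolid}
Let the action be free and ergodic with $\Delta<\infty$, and let $\Sc$ be a subrelation of its orbit equivalence relation
$\Rc$. Then $X$ splits into countably many $\Sc$-invariant sets $X_0,X_1,\dots$ such that $\Sc$ is hyperfinite on $X_0$ and
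strongly ergodic on each of the others.
\end{cor}
\begin{proof}
Let $Z$, of positive measure, be the diffuse part of the ergodic decomposition of $\Sc$ or an ergodic component that is not
strongly ergodic. We must show that $\Sc$ is hyperfinite on $Z$. There is a test sequence with $|v_n|^2\to\chi_Z$ weakly and
$\|v_n\circ\phi-v_n\|\to0$ for all $\phi$ in the full group $[\Sc]$. In the first case take orthogonal invariant signs on $Z$. In the second
take centred and normalized characteristic functions of almost invariant sets.

Let $T=\sum a_jU_{\phi_j}$ be a finite sum with $\phi_j\in[\Sc]$, and let $\lambda(T)$ be its action on the first variable in
$L^2(\Rc)$. For sets $E$ of measure arbitrarily close to $1$, $\chi_ET$ is a band operator with
$\|\chi_ET\|_{\rm orb}\le\|\lambda(T)\|$. Since the $v_n$ are uniformly bounded, Theorem \ref{TMain} gives
\[\Big|\sum_j\int_Za_j\,d\mu\Big|=\lim|\langle Tv_n,v_n\rangle|\le\mu(Z)\,\|\lambda(T)\|.\]
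So $\lambda(T)\mapsto\mu(Z)^{-1}\sum_j\int_Za_j\,d\mu$ extends to a state on all bounded operators on $L^2(\Rc)$. It takes the
value $1$ on each $\lambda(U_\phi)$, and is therefore invariant under conjugation by them.

Enumerate $\Gamma$. For $(x,y)\in\Rc$ let $\kappa(x,y)$ be the first point $gy$ in the $\Sc$-class of $x$. Composition with
$(x,y)\mapsto(x,\kappa(x,y))$ maps $L^\infty(\Sc)$ equivariantly into $L^\infty(\Rc)$. We obtain an $[\Sc]$-invariant state on
$L^\infty(\Sc)$ whose restriction to $L^\infty(X)$ is the normalized measure on $Z$. Thus $\Sc$ is amenable on $Z$, hence
hyperfinite there \cite{CFW,Kaim}.
\end{proof}

\section{On the necessity of the conditions in Theorems \ref{TMain} and \ref{TFred}}

Put $d=2r-1$ and $M=\sum_{s\in S}U_s$. Every orbit operator of $M$ is the adjacency operator of the tree, whose spectrum is
$[-2\sqrt d,2\sqrt d]$.

\begin{ex}
The entropy bound cannot be dropped from Theorem \ref{TMain}. Let $s_1$ act on the unit circle by an irrational rotation, let
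the other generators act trivially, and take the product with a Bernoulli shift. This action is free and ergodic. For
suitable distinct integers $k_n$, the functions $v_n=z^{k_n}$ form a test sequence with $\|(2rI-M)v_n\|\to0$. So $2rI-M$ is
not $\mu$-Fredholm, although its orbit operators are invertible. In particular $\Delta=\infty$.
\end{ex}

\begin{ex}
The entropy bound does not imply sparseness, and Theorem \ref{TIntro} fails for countably many states. For $j\ge0$ put
$p_j=2^{-j-1}$ and $\epsilon_j=1/(j+2)$, and let $\nu$ be the probability vector proportional to $(\epsilon_jp_j)$. The transition
matrix
\[P(j,k)=(1-\epsilon_j)\delta_{jk}+\epsilon_j\nu_k\]
is irreducible, aperiodic and reversible with respect to $(p_j)$. Using it along every edge gives a free ergodic Markov chain
with $H(\alpha)<\infty$. So $f$ and $\Delta$ are finite. But the sets $E_j=\{x_e=j\}$ satisfy
$e(E_j)\ge r(1-\epsilon_j)\mu(E_j)$. Hence $\mu$-Fredholmness and Fredholmness differ for this action.
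\end{ex}

\begin{ex}
Unlike in Theorem \ref{TAmen}, there can be discrete spectrum, and it depends on the measure. Take the free Ising model, that
is, the symmetric Markov chain on $\{\pm1\}^\Gamma$ with correlation $\theta\in(0,1)$ along the edges. By Corollary \ref{CSpec},
$\spc_{\rm ess}(M)=[-2\sqrt d,2\sqrt d]$ for every $\theta$.

The functions $\sigma_n(x)=\sum_{|h|=n}x_h$ satisfy $M\sigma_n=\sigma_{n+1}+d\sigma_{n-1}$ for $n\ge2$. Above the Kesten--Stigum
threshold, that is for $d\theta^2>1$, the martingale $(d\theta)^{-n}\sigma_n$ is bounded in $L^2$ and has a nonzero limit. This limit is an
eigenfunction of $M$ with eigenvalue $d\theta+1/\theta>2\sqrt d$. The orbit operators do not depend on $\theta$, so they cannot
see this eigenvalue.
\end{ex}

\providecommand{\texorpdfstring}[2]{#1}
\end{document}
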